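\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\|#1\|_{\mathsf{flat}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\dist}{dist}
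\DeclareMathOperator{\clip}{clip}

\title{Optimally robust approximate message passing for tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for approximate message passing (AMP) on spin glass tensors, adversarial noise is no more harmful than random noise.
Let $X$ be the random $\pm1$ couplings of the $p$-spin model with $p\ge3$, and let $\ALG_p\cdot n$ be the threshold energy of incremental AMP on $X$.
Suppose an adversary rewrites an $\eps$ fraction of all the couplings, at locations of its choosing, for any $\eps<\frac12$.
For every $\delta>0$, our polynomial-time algorithm outputs $\sigma\in\{\pm1\}^n$ whose expected energy on the uncorrupted $X$ is at least $((1-2\eps)\ALG_p-\delta)\,n$.
Uniformly random flips already cost a factor $1-2\eps$, so any improvement would beat $\ALG_p$ on uncorrupted inputs.
The proof rests on a state evolution for deterministic tensors that need not be isotropic or close to any random tensor.
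\end{abstract}

\tableofcontents

\section{Introduction}

Approximate message passing (AMP) algorithms alternate between applying a random matrix or tensor to a vector and applying a nonlinear function to each coordinate.
They achieve the best known polynomial-time guarantees for many average-case optimization problems.
A central example is maximizing a random degree-$p$ polynomial over the hypercube, known as the $p$-spin model, or as dense random Max-$p$-XOR.
Following work of Subag \cite{Sub21} and Montanari \cite{Mon19}, El Alaoui, Montanari and Sellke \cite{EMS21} identified the best value $\ALG_p$ available to \emph{incremental} AMP on this problem.

The analysis of AMP depends on the independence of the input entries, and it is natural to ask how much of its performance remains when an adversary tampers with them.
Ivkov and Schramm showed that AMP on matrices can be simulated when the corruption is confined to a small principal minor, first by semidefinite programming \cite{IS24} and then by fast spectral algorithms \cite{IS25,IS26}.
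They also showed that if $\eps n^2$ arbitrary entries may be changed, then the output of AMP from a fixed starting point cannot be approximated at all \cite[Observation 1.11]{IS24}.
Their algorithms are perturbative: they track the uncorrupted iterates, with an error that grows with the number of iterations and is useful only for small $\eps$.

Here we ask for the \emph{value} of AMP instead of its output vector, and we find the exact cost of corruption.
We allow changes to arbitrary entries, we treat tensors of every order $p\ge3$, and we cover the whole range $0\le\eps<\frac12$.
The adversary turns out to gain nothing over flipping signs at random.

\subsection{Setup and definitions}

Fix $p\ge3$ and let $\xi(t)=t^p$. An \emph{array} is a family of real numbers indexed by the $p$-element subsets of $[n]$.

\begin{definition}[$p$-spin model]
The \emph{energy} of $\sigma\in\R^n$ with respect to an array $X$ is
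\[
H_X(\sigma)=\frac{\sqrt{p!}}{n^{(p-1)/2}}\sum_{|S|=p}X_S\prod_{i\in S}\sigma_i .
\]
Unless stated otherwise, the $X_S$ are independent uniform signs, and the goal is to maximize $H_X$ over $\{\pm1\}^n$.
\end{definition}

\begin{definition}[AMP threshold]\label{def:alg}
Let $\beta$ be a standard Brownian motion. A process $(u_t)_{t\in[0,1]}$, progressively measurable for the filtration of $\beta$, is \emph{admissible} if $\E u_t^2=1$ for almost every $t$ and $|\int_0^1u_t\,d\beta_t|\le1$ almost surely. Set
\[
\ALG_p=\sup_{u\text{ admissible}}\int_0^1\sqrt{\xi''(t)}\;\E[u_t]\,dt .
\]
\end{definition}

This is the control problem of \cite{EMS21}, with their control multiplied by $\sqrt{\xi''}$.
They show that it bounds the value of incremental AMP, and that it is achieved and equals an extended Parisi formula whenever the infimum in that formula is attained.
For even $p$ and Gaussian couplings, Huang and Sellke \cite{HS22} proved that Lipschitz algorithms cannot exceed the extended Parisi formula.
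Our proofs use only Definition~\ref{def:alg}.

\begin{definition}[$\eps$-corruption]
An array $Y$ is an \emph{$\eps$-corruption} of $X$ if the two differ in at most $\eps\binom np$ entries.
We write $\corr(X,Y)=\binom np^{-1}\sum_SX_SY_S$.
\end{definition}

The adversary knows $X$ and the algorithm and has unlimited time. It does not see the algorithm's random bits.

\subsection{Results}

Our main theorem says that the energy of our algorithm's output is a linear function of its input.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro}
For every $p\ge3$ and $\delta>0$ there is a randomized polynomial-time algorithm $Y\mapsto\hat\sigma(Y)\in\{\pm1\}^n$ such that, with probability $1-o(1)$ over $X$, simultaneously for all arrays $Y$ with entries in $[-1,1]$,
\[
\tfrac1n\,\E\,H_X(\hat\sigma(Y))=\ALG_p\cdot\corr(X,Y)\pm\delta .
\]
The expectation is over the algorithm's random bits only.
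\end{theorem}

After its entries are truncated to $[-1,1]$, an $\eps$-corruption has correlation at least $1-2\eps$ with $X$. This gives the following.

\begin{corollary}[Robust $p$-spin optimization]\label{cor:main}
With probability $1-o(1)$ over $X$, for every $\eps<\frac12$ and every $\eps$-corruption $Y$ of $X$, the algorithm achieves $\E H_X(\hat\sigma(Y))\ge((1-2\eps)\ALG_p-\delta)\,n$. It does not need to know $\eps$.
\end{corollary}

The factor $1-2\eps$ is the best possible, in the following sense.

\begin{proposition}[Optimality]\label{prop:opt}
Fix $\eps<\frac12$. Suppose an algorithm has $\E H_X(\sigma(Y))\ge vn$ against every adversary that produces $\eps$-corruptions, where the expectation includes $X$. Then on uncorrupted inputs it has $\E H_X(\sigma(X))\ge(\frac v{1-2\eps}-o(1))\,n$.
\end{proposition}

\begin{proof}
Let the adversary flip a uniformly random set of $\lfloor\eps\binom np\rfloor$ signs. Then $Y$ is uniform and $\E[X\mid Y]=(1-2\eps+o(1))Y$. Since $H_X$ is linear in $X$, we get $\E H_X(\sigma(Y))=(1-2\eps+o(1))\,\E H_Y(\sigma(Y))$.
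\end{proof}

Thus, if $\ALG_p$ is the polynomial-time threshold of the uncorrupted problem, then $(1-2\eps)\ALG_p$ is the polynomial-time threshold of the corrupted one, for every $\eps<\frac12$.

In Section~\ref{sec:sphere} we prove the analogous identity on the sphere, where $X$ may be Gaussian and $Y$ is an arbitrary real array. We also show there that the spherical identity is false for $p=2$, so the phenomenon is specific to tensors.

\subsection{Discussion}

The algorithms of \cite{IS25,IS26} clean their input and then compare the resulting iterates with the uncorrupted ones. The recent optimal robust algorithm for community detection \cite{HHMRS26} likewise aims to match the uncorrupted accuracy under a small amount of corruption.
When $\eps=0.49$ the input says very little about the uncorrupted iterates, and we never compare with them. We prove a worst-case guarantee for AMP on every tensor in an explicit convex set, and derive robustness from it by duality.
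Worst-case algorithms for XOR problems of odd arity reach the correct order of magnitude \cite{BMO15}, but not the sharp constant.

Several ingredients are borrowed. The incremental iteration and its control problem are from \cite{Mon19,EMS21}.
Diagram expansions of AMP were developed in \cite{BLM15,JP24,WZF24}, and universality for semirandom and deterministic matrices in \cite{DLS23,GJKP26}.
Our norm bound for tensor networks follows Mingo and Speicher \cite{MS12}, and our Gaussianity criterion is a form of the fourth moment theorem \cite{NP05}.
We also use a Cauchy--Schwarz inequality from operator space theory \cite{Pis96}, nets on blocks of logarithmic size as in \cite{BGK01}, Choi's inequality \cite{Cho74}, and online gradient descent \cite{Zin03}.
The new ingredients are the state evolution for deterministic tensors (Proposition~\ref{prop:se}) and the inequality showing that anisotropy cannot hurt (Proposition~\ref{prop:cov}).

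Some questions remain. Our guarantee holds in expectation, and our running time is polynomial but far from linear.
We do not know the exact cost of corruption for $p=2$ or for mixtures of several degrees.
Finally, we do not know whether some assumption like pseudorandomness is needed at all: for $p\ge3$, does \emph{every} sign array have $\max_\sigma|H_X(\sigma)|\ge(\ALG_p-o(1))n$?

\subsection{Technical overview}

\paragraph{From robustness to a worst-case problem.}
Let $\cP$ be a convex set of ``pseudorandom'' tensors which contains $X$, defined by efficiently computable norms.
Suppose that for every $Z\in\cP$ we could find a solution whose energy on $Z$ is at least $\ALG_p\cdot\corr(Z,Y)\cdot n$.
Energy is linear in $Z$. By the minimax theorem, a single distribution over solutions then works for all $Z\in\cP$ at once, and in particular for the unknown $X$.
Online gradient descent finds this distribution in a constant number of rounds.

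\paragraph{AMP on a deterministic tensor.}
Since $Z$ is not random, all of the randomness has to come from the algorithm.
We start from Gaussian seed vectors and replace every product in the iteration by a Wick product, which takes the place of the Onsager correction.
Moments of the iterates are then sums of tensor networks. The constraints defining $\cP$ make all networks negligible except those that appear in state evolution.

\paragraph{Anisotropy.}
The main difficulty is that convex constraints cannot force $Z$ to be isotropic.
The Gram matrix $A$ of its slices can be far from a multiple of the identity, for instance if the adversary duplicates variables or concentrates the tensor on a subspace.
State evolution then involves $n\times n$ covariance matrices instead of scalars.
Whitening $Z$ would lose value, so we do the opposite: we give the algorithm's Gaussian fields a covariance $C$ proportional to $A$, after a diagonal rescaling.

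The coordinatewise nonlinearities turn $C$ into its entrywise powers $C^{\circ k}$, and we need these to stay aligned with $A$.
We arrange that only odd $k$ occur. Then $C^{\circ k}=\Psi(\Psi(C))$ for a self-adjoint Schur multiplier $\Psi$.
Moving one copy of $\Psi$ across a trace shows that the alignment is at least as good as in the isotropic case, with no loss in the constant.

\section{AMP preliminaries}

We fix a small accuracy parameter $\eta>0$, chosen at the end in terms of $p$ and $\delta$.
The notation $O(\cdot)$ and $o(\cdot)$ refers to $n\to\infty$. It may depend on $p$ and $\eta$, but is uniform over all input tensors. Constants in $O_p(\cdot)$ depend only on $p$.
We work with real arithmetic and suppress the inverse-polynomial errors from solving convex programs.

\paragraph{Tensors.}
We call the indices of a tensor its \emph{legs}. All tensors have $O(1)$ legs, each of dimension $O(n)$.
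A \emph{flattening} is the matrix obtained by dividing the legs into two nonempty sets, and $\fl U$ is the largest operator norm of a flattening of $U$.
We say $U$ is \emph{bounded} if it has at least two legs and $\fl U=O(1)$. In that case $\|U\|_F=O(\sqrt n)$.
We write $U[v]$ for the contraction of the first leg with a vector $v$, and $U_i=U[e_i]$.

\begin{fact}[Gluing]\label{fact:glue}
Contract one or more legs of $U$ with legs of $V$, so that each of $U,V$ keeps a free leg. The result has flattening norm at most $\fl U\fl V$.
\end{fact}

\begin{proof}
Divide the free legs into two nonempty sides. Some free leg of $U$ and some free leg of $V$ lie on different sides; call these sides input and output, respectively. The flattening factors as $(V'\otimes I)(U'\otimes I)$. Here $U'$ is the flattening of $U$ from its input legs to its other legs, and $V'$ is the flattening of $V$ from its other legs to its output legs.
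\end{proof}

An array $X$ gives a symmetric tensor $\bX$, with $\bX_{i_1\dots i_p}=n^{-(p-1)/2}X_{\{i_1,\dots,i_p\}}$ for distinct indices and $0$ otherwise.
Then $H_X(x)=\ip{\bX,x^{\otimes p}}/\sqrt{p!}$ and $\ip{\bX,\bY}=(1+o(1))\,n\corr(X,Y)$.
For a symmetric $p$-tensor $Z$, let $Z_\flat$ be its $n\times n^{p-1}$ flattening, and put
\[
\Phi_Z(Q)=p\,Z_\flat\,Q^{\otimes(p-1)}Z_\flat^\top .
\]
The entrywise product of matrices is denoted by $\circ$. A \emph{correlation matrix} is positive semidefinite with unit diagonal.

\paragraph{Wick products.}
Let $g=(g_0,\dots,g_L)$ consist of $L+1=O(1)$ independent standard Gaussian vectors in $\R^n$, the \emph{seeds}.
For a tensor $f$ with $k\ge1$ legs indexed by the coordinates of $g$, let $\mathcal I(f)=\ip{f,{:}g^{\otimes k}{:}}$ be the associated Wick (Hermite) polynomial.
The \emph{Wick product} is defined bilinearly by $\mathcal I(f)\diamond\mathcal I(f')=\mathcal I(f\otimes f')$.
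We use three standard facts \cite{Jan97}.
\begin{itemize}
\item \emph{Diagram formula.} $\E\prod_j\mathcal I(f_j)$ is a sum over the perfect matchings of all legs that never match two legs of the same $f_j$. Each matching contributes the number obtained by contracting along it.
\item \emph{Product formula.} $\mathcal I(f)\mathcal I(f')$ is the sum, over partial matchings between the legs of $f$ and $f'$, of $\mathcal I$ applied to the contraction. A full contraction contributes a constant.
\item \emph{Hypercontractivity.} For polynomials of degree $O(1)$ in $g$, each fixed $L^r$ norm is $O(1)$ times the $L^2$ norm.
\end{itemize}

\begin{definition}[Tame vectors and fields]
A \emph{kernel} $N$ is a bounded tensor whose first leg, the \emph{root}, is indexed by $[n]$, and whose other legs, the \emph{leaves}, are indexed by the coordinates of $g$. It defines the random vector $(\mathcal I(N_i))_{i\in[n]}$.
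A random vector is \emph{tame} if it is a sum of $O(1)$ such vectors.
It is a \emph{field} if, in addition, each of its kernels with at least two leaves satisfies $\sup_{\|v\|=1}\fl{N[v]}=o(1)$.
\end{definition}

The seeds are fields. Sums and bounded linear maps preserve tame vectors, and also fields.
By Fact~\ref{fact:glue}, the coordinatewise Wick product $x\diamond y$ of tame vectors is tame, since the diagonal $3$-tensor is bounded. Similarly $\E xy^\top$ is a bounded matrix.
For tame $x$ and a bounded symmetric $p$-tensor $Z$, define the \emph{Wick gradient} and the \emph{payoff tensor}
\[
\nabla_Z(x)_i=\frac p{\sqrt{p!}}\sum_{j_2,\dots,j_p}Z_{ij_2\dots j_p}\,x_{j_2}\diamond\cdots\diamond x_{j_p},
\qquad
G(x)_{ij_2\dots j_p}=\frac p{\sqrt{p!}}\,\E\big[x_i\,(x_{j_2}\diamond\cdots\diamond x_{j_p})\big].
\]
By Fact~\ref{fact:glue}, $\nabla_Z(x)$ is tame and $G(x)$ is bounded. Note that $\ip{Z,G(x)}=\E\ip{x,\nabla_Z(x)}$.

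Let $w_0,w_1,\dots$ be independent standard Gaussian scalars, and let $f(w)$ be a polynomial with mean zero. We write $f^{(k)}$ for its Hermite component of degree $k$.
Given tame vectors $W_0,W_1,\dots$, we define $f^\diamond(W)$ by expanding $f$ into Wick monomials ${:}w_{a_1}\cdots w_{a_k}{:}$ and replacing each one by $W_{a_1}\diamond\cdots\diamond W_{a_k}$.

\paragraph{Denoisers.}
Our denoisers come from discretizing a near-optimal control. They depend only on $p$ and $\eta$, and are hard-wired into the algorithm.

\begin{lemma}[Odd polynomial denoisers]\label{lem:disc}
There are an integer $L\ge1/\eta$ and even polynomials $u_\ell(w_0,\dots,w_{\ell-1})$, $0\le\ell\le L$, with $u_0=1$, $\E u_\ell^2=1$ and $\E u_\ell\ge0$, such that the following holds. Put $\tau=1/L$, $d_\ell=u_\ell w_\ell$ and $s_\ell=\xi'(\ell\tau)-\xi'((\ell-1)\tau)$. Then
\[
F=\sqrt\tau\sum_{\ell=0}^Ld_\ell\quad\text{and}\quad\alpha=\sum_{\ell=1}^L\E[u_\ell]\sqrt{\tau s_\ell}
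\]
satisfy $\E\dist(F,[-1,1])^2\le\eta^2$ and $|\alpha-\ALG_p|\le\eta$.
\end{lemma}

We prove this in Appendix~\ref{app}. Here ``even'' refers to negating all variables at once, so each $d_\ell$ has only Hermite components of odd degree. Note also that $\ALG_p\le\int_0^1\sqrt{\xi''}\le2$.

\section{Making AMP optimally robust}

This section proves the main result. The set $\cP$ and the notion of a \emph{good} array are defined in Section~\ref{sec:clean}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $p\ge3$ and $\delta>0$, and let $\eta$ be small enough in terms of $p$ and $\delta$. Algorithm~\ref{alg:outer} runs in time $O_{p,\delta}(1)\cdot n^{O(p)}$. For all large $n$, every good array $X$ and every array $Y$ with entries in $[-1,1]$, its output $\hat\sigma\in\{\pm1\}^n$ satisfies
\[
\Big|\tfrac1n\,\E H_X(\hat\sigma)-\ALG_p\cdot\corr(X,Y)\Big|\le\delta .
\]
A uniformly random sign array is good with probability $1-o(1)$.
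\end{theorem}

\begin{algorithm}[Robust AMP]\label{alg:outer}
\textbf{Input:} An array $Y$ with entries in $[-1,1]$.

\noindent\textbf{Operation:} Let $T$ be a large constant depending on $p$ and $\eta$, and let $Z^{(1)}=0$.
\begin{enumerate}
\item For $r=1,\dots,T$, run Algorithm~\ref{alg:inner} on $(Z^{(r)},Y)$ to obtain the description of a tame vector $m^{(r)}$. Compute an estimate $\hat G^{(r)}$ of $G(m^{(r)})$, and let $Z^{(r+1)}$ be the Euclidean projection onto $\cP$ of
\[
Z^{(r)}-T^{-1/2}\big(\hat G^{(r)}-\alpha\bY\big).
\]
\item Choose $r\in[T]$ uniformly. Using fresh seeds, compute an approximate sample $\hat m$ of $m^{(r)}$, and let $\clip(\hat m)$ be its projection onto $[-1,1]^n$.
\end{enumerate}
\textbf{Output:} A vector $\hat\sigma\in\{\pm1\}^n$ with independent coordinates and mean $\clip(\hat m)$.
\end{algorithm}

The analysis has three parts, each proved in its own subsection.

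\begin{lemma}[Pseudorandom tensors]\label{lem:clean}
The set $\cP$ is convex, contains $0$, satisfies $\cP=-\cP$, and admits Euclidean projection in time $n^{O(p)}$.
If $X$ is good then $\bX\in\cP$ and $-X$ is good.
An array of independent uniform signs, or of independent standard Gaussians, is good with probability $1-o(1)$.
\end{lemma}

\begin{lemma}[Success of AMP on every pseudorandom tensor]\label{lem:amp}
For every $Z\in\cP$ and every $Y$ with entries in $[-1,1]$, the tame vector $m$ returned by Algorithm~\ref{alg:inner} satisfies
\begin{gather}
\ip{Z,G(m)}\ge\alpha\ip{Z,\bY}-O_p(\eta)\,n,\label{eq:payoff}\\
\E\dist(m,[-1,1]^n)^2\le2\eta^2n,\qquad\E\|m\|^2\le3n.\label{eq:feasible}
\end{gather}
\end{lemma}

\begin{lemma}[Sampling and rounding]\label{lem:round}
Let $m$ be an output of Algorithm~\ref{alg:inner}. In time $O(1)\cdot n^{O(p)}$ one can compute $\hat G$ and $\hat m$ with $\E\|\hat G-G(m)\|_F^2=O(1)$ and $\E\|\hat m-m\|^2=O(1)$. For every good $X$,
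\[
\big|\E H_X(\clip(\hat m))-\ip{\bX,G(m)}\big|\le O_p(\eta)\,n .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h_r=\hat G^{(r)}-\alpha\bY$. Since $G(m^{(r)})$ is bounded and $\|\bY\|_F^2\le n$, we have $\E\|h_r\|_F^2=O(n)$, with a constant that does not depend on $T$. Projection onto $\cP$ does not increase the distance to $\bX\in\cP$, so
\[
\|Z^{(r+1)}-\bX\|_F^2\le\|Z^{(r)}-\bX\|_F^2-2T^{-1/2}\ip{Z^{(r)}-\bX,h_r}+T^{-1}\|h_r\|_F^2 .
\]
Summing over $r$ gives $\frac1T\sum_r\E\ip{Z^{(r)}-\bX,h_r}\le O(n/\sqrt T)$, which is at most $\eta n$ for large $T$.
All tensors in $\cP$ have Frobenius norm $O(\sqrt n)$, so replacing $\hat G^{(r)}$ by $G(m^{(r)})$ costs $O(\sqrt n)$. By \eqref{eq:payoff},
\[
\frac1T\sum_r\E\ip{\bX,G(m^{(r)})}\ge\alpha\ip{\bX,\bY}-O_p(\eta)\,n .
\]
The polynomial $H_X$ is multilinear, so the final rounding preserves its expectation. Lemmas~\ref{lem:round} and~\ref{lem:disc} now give $\frac1n\E H_X(\hat\sigma)\ge\ALG_p\cdot\corr(X,Y)-O_p(\eta)$.
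The same bound for the good array $-X$ gives the reverse inequality.
\end{proof}

\subsection{Pseudorandom tensors}\label{sec:clean}

Let $K$ be a large constant depending only on $p$, and let $\|\cdot\|_{S_q}$ denote the Schatten $q$-norm.
Divide $[n]$ into $O(n/\log n)$ blocks of size at most $\lceil\log n\rceil$. Let $\mathcal N$ be the union, over blocks, of a $\frac12$-net of the unit vectors supported on the block. We can take $|\mathcal N|=n^{O(1)}$.

\begin{definition}
$\cP$ is the set of symmetric tensors $Z\in(\R^n)^{\otimes p}$ such that:
\begin{enumerate}
\item $\fl Z\le K$;
\item if $p\ge4$, every flattening with at least two legs on each side has norm at most $K/\sqrt n$;
\item if $p=3$, then $\|\sum_aZ_a\otimes Z_a\|_{S_4}^4\le\sqrt n$, and $\|Z[v]\|_\op\le K/\sqrt n$ for all $v\in\mathcal N$.
\end{enumerate}
An array $X$ is \emph{good} if $\bX\in\cP$ and, for all $k_1+\dots+k_r=p$ and all tensors $U_j$ with $k_j\geq 1$ legs,
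\begin{equation}\label{eq:good}
|\ip{\bX,U_1\otimes\cdots\otimes U_r}|\le K\,n^{(\max_jk_j-p+1)/2}\prod_j\|U_j\|_F .
\end{equation}
\end{definition}

The algorithm never has to check \eqref{eq:good}. We will twice use the following inequality, valid for any two finite families of matrices $(U_a)$ and $(V_a)$:
\begin{equation}\label{eq:cs}
\Big\|\sum_aU_a\otimes V_a\Big\|_{S_4}^2\le\Big\|\sum_aU_a\otimes U_a\Big\|_{S_4}\Big\|\sum_aV_a\otimes V_a\Big\|_{S_4}.
\end{equation}
It follows by applying Cauchy--Schwarz to the identity
\[
\Big\|\sum_aU_a\otimes V_a\Big\|_{S_4}^4=\sum_{a,b,c,d}\tr(U_aU_b^\top U_cU_d^\top)\tr(V_aV_b^\top V_cV_d^\top).
\]

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
By \eqref{eq:cs}, the function $Z\mapsto\|\sum_aZ_a\otimes Z_a\|_{S_4}^{1/2}$ satisfies the triangle inequality.
So $\cP$ is cut out by polynomially many seminorms, each with an efficiently computable subgradient. The ellipsoid method then computes projections. The symmetry claims are clear.

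Now let $X$ be random. For fixed $U_j$ of unit Frobenius norm, $\ip{\bX,\bigotimes_jU_j}$ is subgaussian with variance proxy at most $p!\,n^{-(p-1)}$.
A union bound over $\frac1{2p}$-nets, of total size $\exp(O_p(n^{\max_jk_j}))$, proves \eqref{eq:good} with probability $1-o(1)$.
This implies all the conditions for $\bX\in\cP$ except the $S_4$ bound for $p=3$.

The quantity $\|\sum_a\bX_a\otimes\bX_a\|_{S_4}^4$ is a sum over labelings of the $12$ edges of the three-dimensional cube by elements of $[n]$. Each of the $8$ vertices contributes the entry of $\bX$ indexed by its three labels, so each term has expectation $O(n^{-8})$.
The expectation vanishes unless each vertex has three distinct labels and the vertices can be grouped into $4$ pairs with equal label sets.
There are then $12$ incidences between pairs and labels. A label that is incident to only one pair must lie on the edge joining that pair, so there are at most $4$ such labels.
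Hence there are at most $4+8/2=8$ labels in all, and the expectation of the sum is $O(1)$. Markov's inequality completes the proof.
\end{proof}

The rest of the analysis uses conditions 2 and 3 only through the next proposition.

\begin{proposition}[Structured tensors are invisible]\label{prop:invisible}
Let $Z\in\cP$.
\begin{enumerate}
\item[(a)] $\sup_{\|v\|=1}\fl{Z[v]}=o(1)$.
\item[(b)] Let $p\ge4$. A fully contracted network consisting of $Z$ and two bounded tensors, each sharing at least two legs with $Z$, has value $o(n)$.
\item[(c)] Let $p=3$. A fully contracted network consisting of $Z$ and three bounded tensors, each sharing one leg with $Z$ and at least one leg with each of the other two, has value $o(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $p\ge4$, one side of any flattening of $Z[v]$ has at least two legs. Put the first leg of $Z$ on the other side and apply condition 2.
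If $p=3$, then $\|Z[v]\|_\op\le2K\|v\|/\sqrt n$ for $v$ supported on one block. Summing over the blocks with Cauchy--Schwarz gives $O(1/\sqrt{\log n})$ for a general unit vector.

(b) Call the two tensors $U,V$. The value is $\tr(U^\top Z'V)$, where $Z'$ is a flattening covered by condition 2. It is at most $\|U\|_F\|Z'\|_\op\|V\|_F=O(\sqrt n)$ in absolute value.

(c) Call the tensors $U,V,V'$. Grouping parallel legs, the value is
\[
\sum Z_{abc}\,U_{a\mu\nu}\,V_{b\mu\omega}\,V'_{c\nu\omega}=\tr(V^\top MV'),\qquad M=\sum_aZ_a\otimes U_a,
\]
where $V$ and $V'$ are flattened with columns indexed by $\omega$.
These two matrices have operator norm $O(1)$ and squared Frobenius norm $O(n)$, so their $S_{8/3}$ norms are $O(n^{3/8})$.
The tensor $\sum_aU_a\otimes U_a$ is bounded by Fact~\ref{fact:glue}, so its $S_4$ norm is $O(n^{1/4})$. Then \eqref{eq:cs} and condition 3 give $\|M\|_{S_4}=O(n^{3/16})$.
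By H\"older's inequality the value is $O(n^{15/16})$.
\end{proof}

\subsection{Analysis of AMP on pseudorandom tensors}

We now prove Lemma~\ref{lem:amp}. Set $\kappa=\eta^2\tau$ and $\lambda=1-2\kappa$.
The algorithm needs a covariance matrix adapted to $Z$, which the first of our two propositions supplies.

\begin{proposition}[Anisotropy does not hurt]\label{prop:cov}
Let $Z\in\cP$, let $Y$ have entries in $[-1,1]$, and suppose that $\rho:=\ip{Z,\bY}/n\ge\eta$.
One can compute in polynomial time a correlation matrix $C\succ0$ with $\|C\|_\op=O(1)$ such that, for all $R\succ0$ and all odd $k_2,\dots,k_p\ge1$,
\begin{equation}\label{eq:key}
\tr(CR)\cdot\tr\Big(R^{-1}Z_\flat\big(C^{\circ k_2}\otimes\cdots\otimes C^{\circ k_p}\big)Z_\flat^\top\Big)\ge\lambda^p\rho^2n^2 .
\end{equation}
\end{proposition}

\begin{algorithm}[Wick AMP]\label{alg:inner}
\textbf{Input:} A tensor $Z\in\cP$ and an array $Y$.

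\noindent\textbf{Operation:} If $\ip{Z,\bY}<\eta n$, return $m=0$. Otherwise:
\begin{enumerate}
\item Compute $C$ as in Proposition~\ref{prop:cov}. Let $Q_{-1}=0$, and for $0\le\ell\le L$ let
\[
Q_\ell=Q_{\ell-1}+\tau\sum_{k\text{ odd}}\E\big[(d_\ell^{(k)})^2\big]\,C^{\circ k},\qquad\Gamma_{\ell+1}=\Phi_Z(Q_\ell)-\Phi_Z(Q_{\ell-1}).
\]
For $1\le\ell\le L$, let $B_\ell\succ0$ be the solution of $B_\ell(\Gamma_\ell+\kappa I)B_\ell=C$.
\item Let $m_{-1}=0$ and $W_0=C^{1/2}g_0$. For $\ell=0,\dots,L$ define
\begin{align*}
m_\ell&=m_{\ell-1}+\sqrt\tau\,d_\ell^\diamond(W_0,\dots,W_\ell),\\
\zeta_{\ell+1}&=\nabla_Z(m_\ell)-\nabla_Z(m_{\ell-1}),\\
W_{\ell+1}&=B_{\ell+1}\big(\zeta_{\ell+1}+\sqrt\kappa\,g_{\ell+1}\big)\qquad(\text{if }\ell<L).
\end{align*}
\end{enumerate}
\textbf{Output:} The random vector $m=m_L$, described by this recursion.
\end{algorithm}

Since $\E d_\ell^2=1$, each increment $Q_\ell-Q_{\ell-1}$ is $\tau$ times a convex combination of odd entrywise powers of $C$. Expanding the tensor powers in $\Phi_Z$ shows that
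\begin{equation}\label{eq:gamma}
\Gamma_\ell\in s_\ell\cdot\mathrm{conv}\Big\{Z_\flat\big(C^{\circ k_2}\otimes\cdots\otimes C^{\circ k_p}\big)Z_\flat^\top:\ k_2,\dots,k_p\text{ odd}\Big\},
\end{equation}
because the total weight is $p(\ell\tau)^{p-1}-p((\ell-1)\tau)^{p-1}=s_\ell$.
In particular $\Gamma_\ell\succeq0$, so $B_\ell$ exists and $\kappa B_\ell^2\preceq C$.
Entrywise multiplication by a correlation matrix does not increase the operator norm, so all of these matrices are bounded.

The second proposition describes the iterates. For bounded $n\times n$ matrices, write $M\approx M'$ if $\|M-M'\|_F=o(\sqrt n)$.
This is equivalent to $\|M-M'\|_{S_1}=o(n)$, and it is preserved by ordinary and entrywise products.
It is also preserved by $\Phi_Z$, since applying a matrix $M$ to one leg of $Z$ gives a tensor of Frobenius norm at most $\fl Z\|M\|_F$.

\begin{proposition}[State evolution for deterministic tensors]\label{prop:se}
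Let $Z\in\cP$.
\begin{enumerate}
\item[(a)] If $x,y$ are tame, then $\nabla_Z(x)$ is a field and $\E\,\nabla_Z(x)\nabla_Z(y)^\top\approx\Phi_Z(\E xy^\top)$.
\item[(b)] Let $W_0,\dots,W_\ell$ be fields with $\E W_aW_b^\top\approx\mathbf 1[a=b]\,C$. For fixed mean-zero polynomials $f,h$ and any field $\zeta$,
\[
\E f^\diamond(W)h^\diamond(W)^\top\approx\sum_k\E[f^{(k)}h^{(k)}]\,C^{\circ k},\qquad
\E f^\diamond(W)\zeta^\top\approx\sum_a\E[fw_a]\,\E W_a\zeta^\top .
\]
\item[(c)] If moreover $C$ has unit diagonal, then $\frac1n\E\dist(f^\diamond(W),[-1,1]^n)^2=\E\dist(f(w),[-1,1])^2+o(1)$.
\end{enumerate}
\end{proposition}

We prove Proposition~\ref{prop:se} in Appendix~\ref{app}. The lemma follows from the two propositions.

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
If $\ip{Z,\bY}<\eta n$ then $m=0$ satisfies the claims. So assume that $\rho=\ip{Z,\bY}/n\ge\eta$, and note that $\rho\le K$.
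By induction and Proposition~\ref{prop:se}(a), each $m_\ell$ is tame and each $\zeta_\ell$ and $W_\ell$ is a field.
Every kernel of $\zeta_\ell$ has at least $p-1\ge2$ leaves, so $\zeta_\ell$ is uncorrelated with the seeds.

We show by induction on $\ell$ that $\E W_aW_b^\top\approx\mathbf 1[a=b]\,C$ for $a,b\le\ell$. The case $\ell=0$ is immediate, so assume the claim for $\ell$.
The last variable appearing in each Wick monomial of $d_a$ is $w_a$. Hence $\E[d_a^{(k)}d_b^{(k)}]=0$ for $a\ne b$, and Proposition~\ref{prop:se}(b) gives $\E m_am_b^\top\approx Q_{\min(a,b)}$ for $a,b\le\ell$.
By Proposition~\ref{prop:se}(a), $\E\nabla_Z(m_a)\nabla_Z(m_b)^\top\approx\Phi_Z(Q_{\min(a,b)})$. Taking differences,
\begin{equation}\label{eq:zeta}
\E\zeta_a\zeta_b^\top\approx\mathbf 1[a=b]\,\Gamma_a\qquad(1\le a,b\le\ell+1).
\end{equation}
If $\ell<L$, the definition of $B_a$ now gives the claim for $\ell+1$.

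We have $m=F^\diamond(W)$ and $\E F^2=1+\tau$. So \eqref{eq:feasible} follows from parts (b) and (c) of Proposition~\ref{prop:se} and Lemma~\ref{lem:disc}.

For the payoff, note that $\nabla_Z(m)=\sum_{b=1}^{L+1}\zeta_b$ and $\E[Fw_a]=\sqrt\tau\,\E u_a$.
By \eqref{eq:zeta}, $\E W_a\zeta_b^\top\approx\mathbf 1[a=b]B_a\Gamma_a$ for $a\ge1$, while $\E W_0\zeta_b^\top=0$. Proposition~\ref{prop:se}(b) therefore gives
\begin{equation}\label{eq:sum}
\ip{Z,G(m)}=\E\ip{m,\nabla_Z(m)}=\sqrt\tau\sum_{\ell=1}^L\E[u_\ell]\,\tr(B_\ell\Gamma_\ell)+o(n).
\end{equation}
Fix $\ell$ and take $R=B_\ell^{-1}$. The equation defining $B_\ell$ shows that $\tr(CR)=\tr(B_\ell(\Gamma_\ell+\kappa I))$. Hence, by \eqref{eq:gamma} and \eqref{eq:key},
\[
\big(\tr(B_\ell(\Gamma_\ell+\kappa I))\big)^2\ge\tr(CR)\,\tr(R^{-1}\Gamma_\ell)\ge s_\ell\lambda^p\rho^2n^2 .
\]
Also $\kappa\tr B_\ell\le\kappa\sqrt{n\tr B_\ell^2}\le\sqrt{\kappa n\tr C}=\sqrt\kappa\,n$.
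Substituting into \eqref{eq:sum} and using $0\le\E u_\ell\le1$,
\[
\ip{Z,G(m)}\ge\lambda^{p/2}\alpha\rho n-L\sqrt{\tau\kappa}\,n-o(n)\geq\alpha\rho n-O_p(\eta)\,n .\qedhere
\]
\end{proof}

It remains to construct the covariance matrix.

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
\emph{Step 1: rescaling.}
Among diagonal matrices $\Delta$ with entries $\Delta_i\ge\kappa$ and $\tr\Delta=n$, minimize the convex function
\[
t^2=\big\|(\Delta^{-1/2})^{\otimes p}Z\big\|_F^2=\sum_{i_1,\dots,i_p}\frac{Z_{i_1\dots i_p}^2}{\Delta_{i_1}\cdots\Delta_{i_p}} .
\]
The entries of $Y$ lie in $[-1,1]$, so $\|(\Delta^{1/2})^{\otimes p}\bY\|_F^2\le n^{-(p-1)}(\tr\Delta)^p=n$. By Cauchy--Schwarz, $t\ge\rho\sqrt n$.

At the minimizer, let $\psi=t^{-1}(\Delta^{-1/2})^{\otimes p}Z$. This is a symmetric tensor of unit norm. Let $A=\psi_\flat\psi_\flat^\top$, so that $A\succeq0$ and $\tr A=1$.
The derivative of $\log t^2$ in $\Delta_i$ is $-pA_{ii}/\Delta_i$. By optimality there is $\mu$ such that $A_{ii}\le\mu\Delta_i$ for all $i$, with equality when $\Delta_i>\kappa$.
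Summing over the latter indices gives $\mu(1-\kappa)n\le1$. Hence $\lambda nA_{ii}<\Delta_i$ for every $i$.

Let $\tilde A$ be $\lambda nA$ with its diagonal increased to equal $\Delta$, and set $C=\Delta^{-1/2}\tilde A\Delta^{-1/2}$. Then $C$ is a positive definite correlation matrix, and
\begin{equation}\label{eq:dom}
\tilde A\succeq\lambda nA .
\end{equation}
Since $\|nA\|_\op\le n\kappa^{-p}K^2/t^2\le\kappa^{-p}K^2/\eta^2$, the matrix $C$ is bounded.

\emph{Step 2: separating the legs.}
For any $M_1,\dots,M_p\succ0$ we claim that
\begin{equation}\label{eq:jensen}
\ip{\psi,(M_1\otimes\cdots\otimes M_p)\psi}\ge\exp\Big(\sum_a\tr(A\log M_a)\Big)\ge\prod_a\frac1{\tr(AM_a^{-1})} .
\end{equation}
The first inequality is Jensen's inequality for the spectral measure of $\bigotimes_aM_a$ at $\psi$. It uses that the logarithm of a tensor product is the sum of the logarithms acting on the separate legs, and that $\psi$ is symmetric. The second is Jensen's inequality in the eigenbasis of each $M_a$.

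Take $M_1=\Delta^{1/2}R^{-1}\Delta^{1/2}$, and $M_a=\Delta^{1/2}C^{\circ k_a}\Delta^{1/2}$ for $a\ge2$. The second factor on the left of \eqref{eq:key} is then $t^2$ times the left side of \eqref{eq:jensen}. By \eqref{eq:dom},
\begin{equation}\label{eq:first}
\tr(AM_1^{-1})\le\frac{\tr(\tilde AM_1^{-1})}{\lambda n}=\frac{\tr(CR)}{\lambda n}.
\end{equation}

\emph{Step 3: odd powers.}
Fix $a\ge2$ and write $k_a=2j+1$. Let $J=C^{\circ j}$, which is a correlation matrix (the all-ones matrix if $j=0$), and let $\Psi(M)=M\circ J$.
The map $\Psi$ preserves positive semidefiniteness, fixes $I$, and is self-adjoint for the trace inner product. Moreover $M_a=\tilde A\circ C^{\circ2j}=\Psi(\Psi(\tilde A))$.

For $M\succ0$, Choi's inequality states that $\Psi(M)^{-1}\preceq\Psi(M^{-1})$. To see this, multiply the positive semidefinite matrices $\big(\begin{smallmatrix}M&I\\I&M^{-1}\end{smallmatrix}\big)$ and $\big(\begin{smallmatrix}J&J\\J&J\end{smallmatrix}\big)$ entrywise and take a Schur complement.
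Applying it to $M=\Psi(\tilde A)$,
\begin{equation}\label{eq:others}
\tr(AM_a^{-1})\le\tr\Big(A\,\Psi\big(\Psi(\tilde A)^{-1}\big)\Big)=\tr\big(\Psi(A)\,\Psi(\tilde A)^{-1}\big)\le\frac1\lambda .
\end{equation}
The last step uses $\Psi(A)\preceq\Psi(\tilde A)/(\lambda n)$, which follows from \eqref{eq:dom}.

By \eqref{eq:jensen}, \eqref{eq:first} and \eqref{eq:others}, the left side of \eqref{eq:key} is at least $t^2\cdot\lambda n\cdot\lambda^{p-1}\ge\lambda^p\rho^2n^2$.
\end{proof}

\subsection{Sampling and rounding}

The following proposition, proved in Appendix~\ref{app}, relates the payoff tensor to the true energy. It holds for every tame vector, so it does not matter that $m$ depends on $X$ through $Y$.

\begin{proposition}[Energy of tame vectors]\label{prop:energy}
If $X$ is good and $m$ is tame, then $\E H_X(m)=\ip{\bX,G(m)}+o(n)$. Also, $\|m\|^2-\E\|m\|^2$ has $L^r$ norm $O(\sqrt n)$ for each fixed $r$.
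\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $P(z)$ be the polynomial map obtained by running the recursion of Algorithm~\ref{alg:inner} on a complex seed $z$, with ordinary products in place of Wick products. It can be evaluated in $O(n^p)$ operations. Its $i$th coordinate is $\sum_N\ip{N_i,z^{\otimes k(N)}}$, where $N$ ranges over the kernels of $m$ and $k(N)$ is the number of leaves.

Let $g'$ be an independent copy of $g$, and let $z=(g+\mathrm ig')/\sqrt2$.
We have ${:}g^{\otimes k}{:}=\E_{g'}(g+\mathrm ig')^{\otimes k}$. Also, by Wick's theorem for complex Gaussians, $\E\,\overline{\ip{f,z^{\otimes k}}}\ip{f',z^{\otimes k'}}=\E\,\mathcal I(f)\mathcal I(f')$ for real $f,f'$. Therefore
\[
m=\E_{g'}P(g+\mathrm ig'),\qquad G(m)=\frac p{\sqrt{p!}}\,\E\big[\overline{P(z)}\otimes P(z)^{\otimes(p-1)}\big].
\]
Each $N_i$ has Frobenius norm $O(1)$. By hypercontractivity, all fixed moments of the coordinates of $P(z)$ and of $P(g+\mathrm ig')$ are $O(1)$.
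So the real parts of empirical averages of $n$ and $n^p$ samples, respectively, give $\hat m$ and $\hat G$.

For the last claim, \eqref{eq:good} with all $k_j=1$ gives
\begin{equation}\label{eq:lip}
|H_X(x)-H_X(x')|\le O_p(1)\,n^{1-p/2}\max(\|x\|,\|x'\|)^{p-1}\|x-x'\| .
\end{equation}
By \eqref{eq:feasible} and Proposition~\ref{prop:energy}, $\E\|m\|^{2(p-1)}\le O_p(1)\,n^{p-1}$. Also $\E\|\clip(\hat m)-m\|^2\le4\eta^2n+O(1)$.
Applying Cauchy--Schwarz in \eqref{eq:lip} gives $\E|H_X(\clip(\hat m))-H_X(m)|\le O_p(\eta)\,n$, and Proposition~\ref{prop:energy} finishes the proof.
\end{proof}

\section{The spherical model}\label{sec:sphere}

On the sphere $\|\sigma\|^2=n$, the algorithmic threshold is $\int_0^1\sqrt{\xi''}=2\sqrt{(p-1)/p}$ \cite{Sub21,EMS21}. In this setting we need no assumption on the entries of $Y$.

\begin{theorem}\label{thm:sphere}
Let $p\ge3$ and $\delta>0$, and let $X$ consist of independent uniform signs or independent standard Gaussians. There is a randomized polynomial-time algorithm with output $\|\hat\sigma\|^2=n$ such that, with probability $1-o(1)$ over $X$, for every nonzero real array $Y$,
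\[
\Big|\tfrac1n\,\E H_X(\hat\sigma(Y))-2\sqrt{\tfrac{p-1}p}\cdot\frac{\ip{X,Y}}{\|X\|_2\|Y\|_2}\Big|\le\delta .
\]
\end{theorem}

\begin{proof}
Scale $Y$ so that $\|\bY\|_F^2=n$. With probability $1-o(1)$, $X$ is good and $\|\bX\|_F^2=(1+o(1))n$.
Use $u_\ell=1$ for all $\ell$, with $L\geq1/\eta$ so large that $\alpha=\sum_\ell\sqrt{\tau s_\ell}$ is within $\eta$ of $\int_0^1\sqrt{\xi''}$. Only the power $k=1$ of $C$ now occurs.

In the proof of Proposition~\ref{prop:cov}, take $\Delta=I$ and $C=\tilde A=\lambda nA+(1-\lambda)I$. Then $t\ge\rho\sqrt n$ by Cauchy--Schwarz, $C$ is bounded, $\tr C=n$, and \eqref{eq:dom} holds. So \eqref{eq:key} holds for $k_2=\dots=k_p=1$.
When $\ip{Z,\bY}<\eta n$, return $m=g_0$, which has $G(m)=0$.
The proof of Lemma~\ref{lem:amp} then gives \eqref{eq:payoff}, together with $\E\|m\|^2=(1+O_p(\eta))n$.

Output $\hat\sigma=\sqrt n\,\hat m/\|\hat m\|$. The concentration of $\|m\|^2$ in Proposition~\ref{prop:energy} gives $\E\|\hat\sigma-m\|^2\le O_p(\eta^2)\,n$. The proofs of Lemma~\ref{lem:round} and Theorem~\ref{thm:main} now apply as before.
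\end{proof}

\begin{remark}[Matrices are different]
The analogue of Theorem~\ref{thm:sphere} for $p=2$ fails, even for algorithms with unlimited time.
Let $X$ be a GOE matrix with limiting spectrum $[-2,2]$, and obtain $Y$ by replacing each eigenvalue with its sign.
By the semicircle law, the cosine between $X$ and $Y$ tends to $c=8/(3\pi)$. The analogue would thus give $\E\,\sigma^\top X\sigma\ge(2c-\delta)n$.
However, by rotational invariance $\E[X\mid Y]$ is a scalar on each eigenspace of $Y$, and on the positive eigenspace this scalar has expectation $c+o(1)$. So every algorithm has $\E\,\sigma^\top X\sigma\le(c+o(1))n$.
\end{remark}

\appendix

\section{Statistics of Wick AMP iterates}\label{app}

In each moment computation below, we expand tame vectors into their $O(1)$ kernels and apply the diagram formula.
Two kernels are \emph{adjacent} in a diagram if a leaf of one is matched to a leaf of the other. Every kernel has a leaf, so no kernel is isolated.

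\subsection*{State evolution}

\begin{proof}[Proof of Proposition~\ref{prop:se}(a)]
If $N$ is a kernel of $\nabla_Z(x)$, then $N[v]$ is a constant times the tensor obtained by gluing $p-1$ kernels of $x$ to the legs of $Z[v]$. By Fact~\ref{fact:glue} and Proposition~\ref{prop:invisible}(a), $\nabla_Z(x)$ is a field.

For the covariance, fix kernels $x_1,\dots,x_{p-1}$ of $x$ and $y_1,\dots,y_{p-1}$ of $y$. A diagram is a bijection between the leaves of the $x_a$ and the leaves of the $y_b$. Its adjacency graph is bipartite.
Consider first the diagrams whose adjacency graph is a perfect matching. By the symmetry of $Z$, their total over all choices of kernels is
\[
\frac{p^2}{p!}\,(p-1)!\;Z_\flat(\E xy^\top)^{\otimes(p-1)}Z_\flat^\top=\Phi_Z(\E xy^\top).
\]

It suffices to show that any other diagram gives a matrix whose inner product with every $B$ with $\|B\|_\op\le1$ is $o(n)$.
Exchanging the roles of $x$ and $y$ if necessary, we may assume that $y_1$ is adjacent to at least two of the $x_a$.
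Absorb $B$ into the first leg of the copy of $Z$ that carries the $y_b$, and call the resulting bounded tensor $Z'$.
The inner product is then a fully contracted network. In it, the other copy of $Z$ shares one leg with $Z'$ and one with each $x_a$.

Suppose $p=3$. After relabeling, $y_2$ is adjacent to $x_2$. Form the three groups $\{x_1,y_1\}$, $\{x_2\}$ and $\{Z',y_2\}$.
Each group contracts to a bounded tensor by Fact~\ref{fact:glue}, and each shares one leg with $Z$.
The groups are joined pairwise, through $y_1x_2$, $y_1Z'$ and $x_2y_2$. So Proposition~\ref{prop:invisible}(c) applies.

Suppose $p\ge4$, and let $\mathcal X$ be the set of neighbors of $y_1$.
If $|\mathcal X|=2$, let $x_*$ be any $x_a\notin\mathcal X$, which exists because $p-1\ge3$. Otherwise let $x_*$ be a neighbor of $y_2$.
In both cases $x_*$ is adjacent to some $y_b\ne y_1$, and $|\mathcal X\setminus\{x_*\}|\ge2$.
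Let the first group be $\{y_1\}\cup(\mathcal X\setminus\{x_*\})$. Let the second consist of $Z'$ and all remaining kernels. Each group shares at least two legs with $Z$.

Both groups contract to bounded tensors by Fact~\ref{fact:glue}. For the first, glue the $x_a$ to $y_1$ one at a time; all roots stay free.
For the second, glue $y_2,\dots,y_{p-1}$ to $Z'$, and then glue on the remaining $x_a$, each of which is adjacent to one of these $y_b$ and keeps its root.
So Proposition~\ref{prop:invisible}(b) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:se}(b)]
Both claims follow by linearity once we show that, for any fields $x_1,\dots,x_r$ and $y_1,\dots,y_s$,
\[
\E\,(x_1\diamond\cdots\diamond x_r)(y_1\diamond\cdots\diamond y_s)^\top\approx\mathbf 1[r=s]\sum_{\pi\in S_r}\big(\E x_1y_{\pi(1)}^\top\big)\circ\cdots\circ\big(\E x_ry_{\pi(r)}^\top\big).
\]
We may assume that each field has a single kernel. The diagrams whose adjacency graph is a perfect matching sum to the right side.

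Let $M$ be the matrix given by another diagram. Transposing and relabeling if necessary, $x_1$ is adjacent to $y_1$ and to some other $y_b$. We show that each column of $M$ has norm $o(1)$, which gives $\|M\|_F=o(\sqrt n)$.

Let $N$ be the kernel of $x_1\diamond\cdots\diamond x_r$. Divide its leaves into those matched to $y_1$ and the rest. For a unit vector $v$,
\[
\sum_iv_iM_{ij}=\ip{N[v],f\otimes f'},
\]
where $f$ and $f'$ are the $j$th slices of the kernels of $y_1$ and of $y_2\diamond\cdots\diamond y_s$. Both have Frobenius norm $O(1)$. So it suffices to show that this flattening of $N[v]$ has operator norm $o(1)$.

For $r=1$ this is the definition of a field. For $r\ge2$, write $N[v]=\sum_iv_iN'_i\otimes N''_i$, where $N'$ is the kernel of $x_1$ and $N''$ is that of $x_2\diamond\cdots\diamond x_r$. Regard as the input a side that contains a leaf of $N''$.
The flattening is a composition of two maps, each tensored with an identity.
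The first is $N''$, flattened from its input leaves to its root and output leaves. It has norm $O(1)$.
The second is $e_i\otimes z\mapsto v_iN'_iz$, where $N'_i$ is flattened from its input leaves to its output leaves. Its norm is at most $\max_i\|N'_i\|_\op$. This is $o(1)$, because $x_1$ is a field with leaves on both sides.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:se}(c)]
For all but $o(n)$ coordinates $i$, the covariance matrix of $W_{\cdot,i}=(W_{0,i},\dots,W_{\ell,i})$ is $I+o(1)$.
The remaining coordinates contribute $o(n)$ to the squared distance, since every coordinate has second moment $O(1)$. So fix a coordinate $i$ of the first kind.

A joint moment of $f^\diamond(W)_i$ and $W_{\cdot,i}$ is a sum of diagrams on slices $N_i$ of kernels of the fields $W_a$. Slices in the same Wick monomial are never adjacent.
Each slice has Frobenius norm $O(1)$. The contraction of any set of slices has Frobenius norm at most the product of their Frobenius norms.

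A connected component with at least three slices contains a slice $U$ with two distinct neighbors. Let $V$ be one of them, and contract the component minus $\{U,V\}$ into a single tensor $V'$.
The value of the component is at most $\|V\|_F\fl U\|V'\|_F=o(1)$.

So, up to $o(1)$, only diagrams whose components are pairs contribute. These sum to the diagram formula for Gaussian variables with covariance $I+o(1)$.
Hence each joint moment of $(f^\diamond(W)_i,W_{\cdot,i})$ converges to the corresponding moment of $(f(w),w)$, uniformly in $i$.
It follows that $\E(f^\diamond(W)_i-f(W_{\cdot,i}))^2\to0$, and that $W_{\cdot,i}$ converges in law to $w$ with all moments bounded. Therefore $\E\dist(f^\diamond(W)_i,[-1,1])^2\to\E\dist(f(w),[-1,1])^2$.
\end{proof}

\subsection*{Energy}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
The quantity $\E\ip{\bX,m^{\otimes p}}$ is a sum of diagrams on $p$ kernels whose roots are attached to $\bX$. We classify them by their adjacency graph.

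\emph{Stars.} The diagrams that are stars centered at the first kernel sum to
\[
\sum_{i,j_2,\dots,j_p}\bX_{ij_2\dots j_p}\,\E\big[m_i\,(m_{j_2}\diamond\cdots\diamond m_{j_p})\big].
\]
A star on $p\ge3$ vertices has a unique center, and $\bX$ is symmetric. So all stars together contribute $\sqrt{p!}\,\ip{\bX,G(m)}$.

\emph{Other connected graphs.} For $p=3$ the graph is a triangle, and the diagram is $o(n)$ by Proposition~\ref{prop:invisible}(c).
For $p\ge4$, a connected graph that is not a star has a spanning tree that is not a star. Such a tree has an edge whose removal leaves two parts, each with at least two vertices.
Each part contracts to a bounded tensor by Fact~\ref{fact:glue}, since all roots stay free. So the diagram is $o(n)$ by Proposition~\ref{prop:invisible}(b).

\emph{Disconnected graphs.} Suppose there are $r\ge2$ components, of sizes $k_1,\dots,k_r\ge2$. Each contracts to a bounded tensor, of Frobenius norm $O(\sqrt n)$.
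Since $p\ge\max_jk_j+2(r-1)$, the bound \eqref{eq:good} shows that the diagram is $O(n^{(3-r)/2})=o(n)$.

Dividing by $\sqrt{p!}$ proves the first claim.

For the second claim, the product formula writes $\|m\|^2-\E\|m\|^2$ as a sum of $O(1)$ terms $\mathcal I(f)$. Each $f$ is a contraction of two kernels $N,N'$ along their roots and some of their leaves, and at least one of them, say $N'$, keeps a free leaf.
Thus $\|f\|_F\le\|N\|_F\fl{N'}=O(\sqrt n)$. This bounds the $L^2$ norm, and hypercontractivity bounds the $L^r$ norms.
\end{proof}

\subsection*{Discretizing the control}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
Take an admissible $u$ whose value is within $\eta/2$ of $\ALG_p$.
We may assume that $\E u_t\ge0$ for all $t$. Indeed, negating both $u_t$ and $d\beta_t$ on the deterministic set $\{t:\E u_t<0\}$ preserves admissibility and does not decrease the value.

Let $L$ be a power of two, and let $w_\ell=(\beta_{\ell\tau}-\beta_{(\ell-1)\tau})/\sqrt\tau$ for $1\le\ell\le L$.
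Consider the processes that are equal, on the $\ell$th time interval, to a function $u_\ell$ of $w_1,\dots,w_{\ell-1}$. Project $u$ orthogonally in $L^2(dt\times d\mathbb P)$ onto this subspace.
The subspaces increase with $L$, and their union is dense among the square-integrable progressively measurable processes. So the projections converge to $u$.
Each $\E u_\ell$ is an average of the values $\E u_t$, and is therefore nonnegative.

Rescale each $u_\ell$ so that $\E u_\ell^2=1$, taking $u_\ell=1$ if it vanishes. Since $\E u_t^2=1$, this changes the process by at most its distance from $u$.
By the It\^o isometry, $\sqrt\tau\sum_{\ell=1}^Lu_\ell w_\ell$ converges in $L^2$ to $\int_0^1u_t\,d\beta_t\in[-1,1]$.
Also $\sqrt{s_\ell/\tau}$ approximates $\sqrt{\xi''}$ uniformly on the $\ell$th interval, so $\alpha$ converges to the value of $u$.

Next let $w_0$ be an independent standard Gaussian, and let $\theta$ be its sign. Replace $u_\ell(w_1,\dots,w_{\ell-1})$ by $u_\ell(\theta w_1,\dots,\theta w_{\ell-1})$, which is an even function of $(w_0,\dots,w_{\ell-1})$.
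The law of $u_\ell$ is unchanged. The new sum $\sqrt\tau\sum_{\ell\ge1}u_\ell w_\ell$ is $\theta$ times a copy of the old one, so its distance from $[-1,1]$ has the same law.
The additional term $\sqrt\tau\,w_0$ in $F$ tends to zero in $L^2$.

Thus for large $L$ both conclusions hold with room to spare. Finally, truncate the Hermite expansion of each $u_\ell$ at a large degree and renormalize. This preserves evenness and the sign of $\E u_\ell$, and it changes $F$ (in $L^2$) and $\alpha$ by arbitrarily little.
\end{proof}

\end{document}
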